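# Complete obstructions to mixed Hodge formality, and projective varieties realising each of them

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magalhães constructed classes $\theta_3,\theta_4,\dots$ whose vanishing implies that a mixed Hodge diagram is formal. We prove, for every Koszul operad, that these classes are independent of all choices and that their vanishing is also necessary. For pure cohomology we extend them to a complete invariant. We then show that none of them can be omitted: for every $k\ge4$ we construct a smooth projective variety whose first non-zero obstruction is $\theta_k$. We also construct a smooth projective variety that is mixed Hodge formal over $\mathbb R$ but not over $\mathbb Q$.

## 1. Introduction

Fix a subfield $\Bbbk\subset\mathbb R$. We use mixed Hodge diagrams of algebras over an operad $\mathcal P$ in the sense of [M1, §4]. A diagram $A$ is *formal* if it is quasi-isomorphic to $H=H^*(A)$. A complex variety or compact Kähler manifold $X$ is *mixed Hodge formal* if its functorial commutative diagram $\mathcal A(X)$ [NA] is formal. We call $H$ *pure* if each $H^j$ is pure of weight $j$.

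### Previous results

For $\mathcal P=Ass,Com,Lie$, Magalhães [M1, Theorem 4.17] constructs successively defined classes
$$\theta_k\in \mathcal PH_{\rm DB}^{k,2-k}(H),\qquad k\ge3,$$
whose vanishing implies formality. The construction involves choices, so a non-zero class does not a priori imply non-formality.

Independence of choices is known for $\theta_3$. It is known for $\theta_4$ if $H$ is even, or if $H$ is pure and $\Bbbk=\mathbb R$ [M1, Proposition 4.18]. The sequel [M2] characterises $\theta_3$ and keeps these restrictions. For a single algebra without Hodge structures, complete obstructions are due to Kaledin and, in general form, to Emprin [Ka, E1, E2].

There are smooth projective varieties with $\theta_3\neq0$ ([CCM], [M1, §5.2]) and with $\theta_4\ne0$ ([PSZ], [M1, §5.4]). I know of no earlier projective example whose first obstruction comes later. Failure of descent from $\mathbb R$ to $\mathbb Q$ was shown for an abstract algebra [M1, Example 4.22].

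### New results

**Theorem A.** *Let $\mathcal P$ be any Koszul operad with $\mathcal P(0)=0$ and $\mathcal P(1)=\Bbbk$, and let $A$ be any $\mathcal P$-mixed Hodge diagram. There are successively defined classes $\theta_k(A)$, $k\geq 3$, equal to those of [M1] for $Ass$, $Com$ and $Lie$, such that:*

1. *each $\theta_k(A)$ is independent of all choices, and is natural for isomorphisms in the homotopy category;*
2. *$A$ is formal if and only if all the $\theta_k(A)$ vanish.*

**Theorem B.** *Let $\mathcal P=Ass,Com$ or $Lie$, and let $H$ be finite-dimensional and pure. Consider diagrams with cohomology $H$, up to quasi-isomorphisms inducing the identity of $H$. There is a bijection*
$$(\Theta_k)_{k\ge3}:\ \{\text{such diagrams}\}/\!\simeq\ \longrightarrow\ \prod_{k\ge3}\mathcal PH_{\rm DB}^{k,2-k}(H)$$
*with $\Theta_k=\theta_k$ whenever $\theta_k$ is defined. It depends only on a choice of linear complements, and is canonical for $\Bbbk=\mathbb R$.*

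**Theorem C.**

1. *A connected compact Kähler manifold of dimension $d\ge2$ with $b_1=0$ is mixed Hodge formal if and only if $\theta_k=0$ for $3\le k\le 2d-2$.*
2. *For every $k\ge4$ there is a smooth projective variety of dimension $2k-2$ with $b_1=0$ such that, over every $\Bbbk\subset\mathbb R$,*
$$\theta_3=\dots=\theta_{k-1}=0,\qquad\theta_k\neq0 .$$
3. *There is a smooth projective sixfold that is mixed Hodge formal over $\mathbb R$ but not over $\mathbb Q$.*

So when $b_1=0$, the number of obstructions needed grows linearly with the dimension. I do not determine the best constant, and the examples are not claimed to be simply connected.

Several ideas are borrowed. The real case of Theorem B uses the idea of Deligne's $\delta$-splitting. Goncharov [Go] and Pridham [Pr] gave related descriptions of the real homotopy type of a Kähler manifold. Lemma 4.1 is in the spirit of [FM, CN]. Section 5 uses the Godeaux–Serre method, and the extension that Deninger [D] attached to a Mahler measure.

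## 2. Proof of Theorem A

### 2.1 Minimal models

Let $\mathfrak g=\prod_{r\ge0}\mathfrak g_r$ be the graded Lie algebra of coderivations of the cofree coalgebra $\mathcal P^{\text{¡}}(H)$, where $\mathfrak g_r=\operatorname{Hom}(\mathcal P^{\text{¡}(r)}(H),H)$. We call $r$ the *order*. For $Ass$, $Com$ and $Lie$, the space $\mathfrak g^i_r$ consists of operations of arity $r+1$ and degree $i-r$.

The algebra structure of $H$ is an element $\mu\in\mathfrak g^1_1$. The differential $\delta=[\mu,-]$ raises order by exactly one. Put
$$\mathfrak a=W_0\mathfrak g(H),\qquad \mathfrak b=W_0F^0\mathfrak g(H_{\mathbb C}),\qquad \mathfrak c=W_0\mathfrak g(H_{\mathbb C}).$$

A *triple* $(m_\Bbbk,m_{\mathbb C},\varphi)$ consists of square-zero elements $m_\Bbbk\in\mu+\mathfrak a^1_{\ge2}$ and $m_{\mathbb C}\in\mu+\mathfrak b^1_{\ge2}$, and an $\infty$-isotopy $\varphi\in\exp\mathfrak c^0_{\ge1}$ with $\varphi m_\Bbbk\varphi^{-1}=m_{\mathbb C}$.

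Write $\sim$ for homotopy of filtered $\infty$-morphisms. Two triples are *equivalent* (ho-$\infty$-isotopic in [M1]) if, for some $\alpha\in\mathfrak a^0_{\ge1}$ and $\beta\in\mathfrak b^0_{\ge1}$,
$$m'_\Bbbk=e^\alpha m_\Bbbk e^{-\alpha},\qquad m'_{\mathbb C}=e^\beta m_{\mathbb C}e^{-\beta},\qquad \varphi'\sim e^\beta\varphi e^{-\alpha}.$$

We use the following homotopy transfer results from [M1] (Theorems 3.31 and 3.39, Propositions 3.35, 3.44 and 4.4, and Proposition 3.41 with its proof).

* **(F1)** Every diagram has a triple as minimal model. This identifies diagrams with cohomology $H$, up to quasi-isomorphisms inducing the identity, with triples up to equivalence. The formal diagrams correspond to $(\mu,\mu,1)$.
* **(F2)** Let $A'\to A$ be a morphism in the homotopy category, inducing $\rho$ on cohomology. It gives a filtered $\infty$-morphism $f$ over $\Bbbk$ and a bifiltered $\infty$-morphism $g$ over $\mathbb C$ between minimal models. Both have linear part $\rho$, and $g\varphi'\sim\varphi f$.

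A homotopy from a structure $m$ to a structure $m'$ is a family of $\infty$-morphisms $\Phi_t$ and of degree $-1$ coderivations $\Lambda_t$ along $\Phi_t$, polynomial in $t$ in each arity, with $\dot\Phi_t=m'\Lambda_t+\Lambda_tm$. This defines the same relation as the gauge equivalence used in [M1]; see [DP].

**Lemma 2.1.** *Let $m\in\mathfrak c^1_{\ge1}$ have square zero. The elements $e^{[m,\eta]}$, $\eta\in\mathfrak c^{-1}$, form a group. It contains every infinite product $\prod_je^{[m,\eta_j]}$ in which the order of $\eta_j$ tends to infinity. Two isotopies $\varphi,\varphi'$ from $m$ to $m'$ are homotopic if and only if $\varphi^{-1}\varphi'$ lies in this group.*

*Proof.* We have $[[m,\eta],[m,\eta']]=[m,[\eta,[m,\eta']]]$. So a Lie monomial in $l$ elements $[m,\eta_j]$ has an explicit primitive, of order at least $l-1$ plus the sum of the orders of the $\eta_j$. Hence the Baker–Campbell–Hausdorff series and the infinite products converge at the level of primitives.

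Given a homotopy, $\eta_t=\Phi_t^{-1}\Lambda_t$ is a coderivation and $\Phi_t^{-1}\dot\Phi_t=[m,\eta_t]$. The Magnus expansion writes $\log(\Phi_0^{-1}\Phi_1)$ as a series of integrals of Lie monomials in the $[m,\eta_t]$. By the same estimate it has the form $[m,\eta]$. For the converse take $\Phi_t=\varphi e^{t[m,\eta]}$ and $\Lambda_t=\Phi_t\eta$. ∎

The last condition in the definition of equivalence therefore reads
$$\varphi'=e^\beta\varphi\, e^{[m_\Bbbk,\eta]}e^{-\alpha}\quad\text{for some }\eta\in\mathfrak c^{-1}.\tag{1}$$

The next lemma holds in any graded Lie algebra that is a product over orders $r\geq 0$, with $\mu$ of order one.

**Lemma 2.2.** *Suppose that $m-\mu$ and $m'-\mu$ have order $\ge r+1$, and that $m'=e^{\operatorname{ad}\lambda}m$ with $\lambda$ of degree $0$ and order $\ge1$. Then $\delta\lambda_j=0$ for $j<r$, and $m'_{r+1}=m_{r+1}-\delta\lambda_r$.*

*Proof.* Modulo order $r+2$,
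$$m'_{r+1}-m_{r+1}\equiv e^{\operatorname{ad}\lambda}\mu-\mu=-\frac{e^{\operatorname{ad}\lambda}-1}{\operatorname{ad}\lambda}(\delta\lambda).$$
The operator applied to $\delta\lambda$ preserves lowest-order terms, and $\delta$ is homogeneous. ∎

### 2.2 The classes

For $r\ge1$ put
$$\mathbb H_r=\frac{\{(x,y,z)\in\mathfrak a^1_{r+1}\oplus\mathfrak b^1_{r+1}\oplus\mathfrak c^0_r:\ \delta x=\delta y=0,\ x-y=\delta z\}}{\{(\delta\alpha,\delta\beta,\alpha-\beta-\delta\eta):\ \alpha\in\mathfrak a_r^0,\ \beta\in\mathfrak b^0_r,\ \eta\in\mathfrak c^{-1}_{r-1}\}}.$$
For $Ass$, $Com$ and $Lie$ this is $\mathcal PH_{\rm DB}^{r+2,-r}(H)$.

Call a triple *$r$-trivial* if $m_\Bbbk-\mu$ and $m_{\mathbb C}-\mu$ have order $\ge r+1$, and $\log\varphi$ has order $\ge r$. Every triple is $1$-trivial. By the square-zero equations and Lemma 2.2, an $r$-trivial triple defines a class
$$c_r=[(m_\Bbbk)_{r+1},(m_{\mathbb C})_{r+1},(\log\varphi)_r]\in\mathbb H_r.$$

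**Step 1. Equivalent $r$-trivial triples have the same class $c_r$.**

Let $(x,y,z)$ and $(x',y',z')$ be the two cocycles, and let $\alpha,\beta,\eta$ give the equivalence. The point is that $\alpha$ and $\beta$ may have non-zero parts $\alpha^-,\beta^-$ of order $<r$. By Lemma 2.2 these parts are cocycles, and
$$x-x'=\delta\alpha_r,\qquad y-y'=\delta\beta_r.$$

Work in $\mathfrak c^0_{\ge1}/\mathfrak c^0_{>r}$. There the elements of order $r$ are central, and $[m_\Bbbk,\eta]=\delta\eta$. So (1) becomes
$$e^\zeta=e^{\beta^-}e^{\delta\eta}e^{-\alpha^-},\qquad \zeta=z'-z-\beta_r+\alpha_r.$$
The cocycles of orders $1,\dots,r$ form a Lie subalgebra, so $\zeta$ is a cocycle.

The coboundaries form a homogeneous ideal of this subalgebra. Modulo that ideal we have $e^{\beta^-}=e^{\zeta+\alpha^-}$, and so $\beta^-=\zeta+\alpha^-$. The component of order $r$ of this equation says that $\zeta=\delta\eta'$ for some $\eta'\in\mathfrak c^{-1}_{r-1}$. Hence
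$$(x,y,z)-(x',y',z')=(\delta\alpha_r,\delta\beta_r,\alpha_r-\beta_r-\delta\eta').$$

**Step 2. Definition of $\theta_k$.**

If $A$ has an $r$-trivial minimal model, put $\theta_{r+2}(A)=c_r$. This is the formula of [M1]. By Step 1, (F1) and (F2), the class is independent of the model and natural for isomorphisms.

Suppose it vanishes, so that $(x,y,z)=(\delta\alpha_r,\delta\beta_r,\alpha_r-\beta_r-\delta\eta_{r-1})$. Then the equivalence given by $(\alpha_r,\beta_r,\eta_{r-1})$ produces an $(r+1)$-trivial model, and the next class is defined.

**Step 3. Completeness.**

If $A$ is formal, compute with the model $(\mu,\mu,1)$. All the classes vanish.

Conversely, suppose all the classes vanish, and iterate Step 2. Put $g_r=e^{\alpha_{r-1}}\cdots e^{\alpha_1}$ and $g'_r=e^{\beta_{r-1}}\cdots e^{\beta_1}$. The $r$-th model has structures $g_rm_\Bbbk g_r^{-1}$ and $g'_rm_{\mathbb C}g_r'^{-1}$, and comparison map
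$$g'_r\,\varphi\,\Big(\prod_{j<r}e^{[m_\Bbbk,\;g_j^{-1}\eta_{j-1}g_j]}\Big)g_r^{-1}.$$
All these products converge as $r\to\infty$. By Lemma 2.1 the limit is an equivalence with $(\mu,\mu,1)$. This proves Theorem A. ∎

## 3. Pure cohomology

In this section $\mathcal P=Ass,Com$ or $Lie$, and all cohomology algebras are finite-dimensional and pure. Then $\mathfrak g^i_r$ is pure of weight $i-r$, so the conditions on $W$ above are vacuous.

For a pure Hodge structure $U$ of negative weight we have $U\cap F^0U_{\mathbb C}=0$. Since $F^0$ is exact, the functor
$$J(U)=U_{\mathbb C}/(U\oplus F^0U_{\mathbb C})$$
is exact.

Let $T_r=T_r(H)$ be the $\delta$-cohomology at $\mathfrak g^0_r$. It is pure of weight $-r$. The product $T=\prod_{r\ge1}T_r$ is a pronilpotent Lie algebra. Write $T_{\mathbb C}=\prod_r T_{r,\mathbb C}$.

### 3.1 Proof of Theorem B

Suppose that $m_\Bbbk-\mu$ and $m_{\mathbb C}-\mu$ have order $\ge r+1$. By Lemma 2.2 their leading terms are cohomologous over $\mathbb C$. The common class is defined over $\Bbbk$, lies in $F^0$ and has weight $-r$, so it is zero. By strictness the leading terms are $\delta\alpha$ and $\delta\beta$, with $\alpha\in\mathfrak a_r^0$ and $\beta\in\mathfrak b^0_r$. Conjugating by $e^\alpha$ and $e^\beta$ removes them.

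In the limit we obtain a model $(\mu,\mu,\varphi)$. The same argument shows that $z\mapsto[0,0,z]$ defines a surjection $J(T_r)\to\mathbb H_r$. It is injective by the definition of $\mathbb H_r$.

In a model $(\mu,\mu,\varphi)$, the element $\log\varphi$ is a cocycle. We call its class $b\in T_{\mathbb C}$ a *period* of $A$. By (F1), (1) and Lemma 2.2, the map $A\mapsto e^b$ is a bijection from classes of diagrams to
$$\exp(F^0T_{\mathbb C})\backslash\exp(T_{\mathbb C})/\exp(T).$$
If $b_1=\dots=b_{r-1}=0$, then $\theta_{r+2}=[b_r]\in J(T_r)$.

Choose $\Bbbk$-subspaces $T_r^\perp$ with $T_{r,\mathbb C}=F^0T_{r,\mathbb C}\oplus T_r^\perp\oplus T_r$. For $\Bbbk=\mathbb R$ there is the canonical choice $T_r^\perp=i\,(T_r\cap\bigoplus_{p,q<0}T_r^{p,q})$.

The component of order $r$ of $\log(e^\beta e^\nu e^\alpha)$ is $\beta_r+\nu_r+\alpha_r$ plus an expression in lower components. By induction on $r$, every element of $\exp T_{\mathbb C}$ is uniquely $e^\beta e^\nu e^\alpha$ with $\beta\in F^0T_{\mathbb C}$, $\nu\in\prod T_r^\perp$ and $\alpha\in T$. So each double coset contains exactly one such $e^\nu$. Put $\Theta_{r+2}=[\nu_r]\in J(T_r)$. ∎

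### 3.2 Periods and morphisms

Let $\rho:H'\to H$ be a morphism of pure algebras. Define $T_r(H',H)$ like $T_r$, using cochains on $H'$ with values in $H$. Consider the sub-Hodge structures
$$K_r=\{(a,b)\in T_r(H')\oplus T_r(H):\ \rho a=b\rho\ \text{ in }T_r(H',H)\},\qquad K=\prod_rK_r.$$

**Proposition 3.1.** *The set $\exp K_{\mathbb C}$ is a subgroup of $\exp T(H')_{\mathbb C}\times\exp T(H)_{\mathbb C}$. If $\rho$ is induced by a morphism $A'\to A$ in the homotopy category, then there are periods $a$ of $A'$ and $b$ of $A$ with $(a,b)\in K_{\mathbb C}$.*

*Proof.* We use the same letters for classes and for cocycles representing them. Call an $\infty$-morphism $f:H'\to H$ with linear part $\rho$ *$s$-linear* if its components of orders $1,\dots,s-1$ vanish. Then $f_s$ is a cocycle.

These morphisms are Maurer–Cartan elements of the convolution Lie algebra twisted by $\rho$. That Lie algebra is graded by arity, and its differential raises arity by one. Adjoin the differential as an element $\mu$ and apply Lemma 2.2. We find that homotopic $s$-linear morphisms have the same class $[f_s]$. If this class is zero, then $f$ is homotopic to an $(s+1)$-linear morphism. The same holds over $\Bbbk$ and, by strictness, within $F^0$.

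If $(a,b)\in K_{\mathbb C}$, write $b\rho-\rho a=\mu\eta+\eta\mu$ with $\eta$ a coderivation along $\rho$. Then $\Phi_t=e^{tb}\rho e^{-ta}$ and $\Lambda_t=e^{tb}\eta e^{-ta}$ form a homotopy, so
$$e^b\rho e^{-a}\sim\rho.\tag{2}$$

*Claim.* Let $a,b$ be any cocycles of positive order. If $f,g$ are $s$-linear and $g\sim e^bfe^{-a}$, then
$$[g_j]-[f_j]=b_j\rho-\rho a_j\qquad(1\le j\le s).$$
In particular $(a_j,b_j)\in K_{j,\mathbb C}$ for $j<s$.

We use induction on $j$. Let $a^-,b^-$ be the parts of order $<j$. By induction, (2) applies to them. Modulo order $s+1$, the components of $e^{b^-}fe^{-a^-}$ are those of $e^{b^-}\rho e^{-a^-}$ plus $f_s$. So a gauge carrying the latter morphism to $\rho$ carries the former to an $s$-linear morphism $f'$ with $f'_s=f_s$.

Write $e^a=e^{a^+}e^{a^-}$ and $e^b=e^{b^+}e^{b^-}$. The leading terms of $a^+,b^+$ are $a_j,b_j$. Then $g\sim e^{b^+}f'e^{-a^+}$. The right side is $j$-linear, with $j$-th component $f_j+b_j\rho-\rho a_j$. This proves the claim.

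Take $f=g=\rho$. The claim and (2) show that $\exp K_{\mathbb C}$ is the stabiliser of the homotopy class of $\rho$. So it is a group.

Now take any periods $a,b$, and take $f,g$ from (F2), so that $g\sim e^bfe^{-a}$. Suppose that $f$ and $g$ are $s$-linear. By the claim, $[f_s]$ and $[g_s]$ have the same image in
$$\operatorname{coker}\big(T_s(H')\oplus T_s(H)\to T_s(H',H)\big).$$
This image is defined over $\Bbbk$, lies in $F^0$ and has weight $-s$. So it is zero.

We can therefore make $f$ $(s+1)$-linear, by composing it with exponentials of $\Bbbk$-cocycles of order $s$ and applying a homotopy. We do the same for $g$ with cocycles in $F^0$. This changes $e^a$ and $e^b$ within their double cosets, and only in orders $\ge s$. The process converges, and by the claim the limit lies in $K_{\mathbb C}$. ∎

## 4. Poincaré duality

From now on $\mathcal P=Com$. Cohomology algebras are non-negatively graded and unital, with $H^0=\Bbbk$ and $H^1=0$.

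### 4.1 Tate models and homotopy groups

A *Tate model* of $H$ is a Sullivan model $(M,\partial)\to H$, with generators of degree $\ge2$, that has an additional *lower degree* $r\ge0$. The differential lowers it by one, and the cohomology lies in lower degree $0$ [HS].

Harrison cohomology equals André–Quillen cohomology in characteristic zero [Q]. So if $M'$ is a Tate model of $H'$, then $T_r(H',H)$ is naturally the space of degree $0$ derivations $D:M'\to H$ that are supported in lower degree $r$ and satisfy $D\partial=0$, modulo the derivations $\sigma\partial$.

For degree reasons, the operations, morphisms and homotopies of minimal $C_\infty$-models restrict to $H^{\ge2}$. Let $\pi^*(A)$ be the cohomology of the Harrison bar construction on $H^{\ge2}$, in which $x_0|\cdots|x_r$ has degree $\sum|x_i|-r$. This is the space of generators of the minimal Sullivan model. By (F2) it is functorial, together with its filtrations $W$ and $F$.

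Suppose that $H$ is pure and that $b$ is a period. Then $\pi^j(A)=\bigoplus_r\pi^j_r$. Here $\pi_r^j$ is the space of generators of degree $j$ and lower degree $r$ of the minimal Tate model. It has weight $j+r$, and it vanishes unless $j\ge r+2$.

The Hodge filtration of $\pi^j(A)$ is the split one moved by $e^{-b}$, where $b_s$ lowers $r$ by $s$. The component $\pi^j_s\to\pi^j_0$ of $b_s$ is the map induced on indecomposables by a derivation representing $b_s$. In particular, $\pi^j(A)$ is split if $A$ is formal.

### 4.2 A vanishing criterion

**Lemma 4.1.** *Let $H$ satisfy Poincaré duality in dimension $2d$. Let $M=M_0\otimes\Lambda\mathcal Z$ be a Tate model, where $M_0$ is a bigraded sub-cdga, $\mathcal Z$ lies in degrees $\ge d$, and $\mathcal Z^d$ has lower degree $0$. Let $D$ represent a class in $T_r(H)$, with $r\ge1$. Suppose that $D|_{M_0}=0$, and that $D(z)=0$ for every $z$ of degree $2d$ and lower degree $r$ with $\partial z\in M_0$. Then the class is zero.*

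*Proof.* Let $\nabla:M\to\Omega=M\otimes\mathcal Z$ be the universal derivation over $M_0$, and write $D=\tilde D\nabla$.

By Poincaré duality, $\operatorname{Der}_{M_0}(M,H)=\operatorname{Hom}_H(H\otimes_M\Omega,H)$ is the linear dual of $H\otimes_M\Omega$, shifted by $2d$. Since $\Omega$ is semifree, $\Omega\to H\otimes_M\Omega$ is a quasi-isomorphism. So it suffices to show that $\tilde D$ kills the cycles of $\Omega$ of degree $2d$ and lower degree $r$.

A monomial of degree $2d$ with two factors from $\mathcal Z$ has lower degree $0$. So such a cycle lies in $M_0\otimes\mathcal Z$, and equals $\nabla z$ for some $z$. Since $\ker\nabla=M_0$, we have $\partial z\in M_0$. Hence $\tilde D\nabla z=D(z)=0$. ∎

**Proof of Theorem C(1).** Let $M$ be the minimal Tate model, and let $M_0$ be generated by the generators of degree $\le d$. Let $D$ represent a class in $T_r$ with $r\ge2d-3$. The generators of $M_0$ have lower degree at most $d-2<r$, so $D|_{M_0}=0$.

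A monomial of degree $2d+1$ in $M_0$ has at least three factors. Its lower degree is therefore at most $2d-5<r-1$. So every $z$ as in Lemma 4.1 is closed, hence exact, and $D(z)=0$.

Thus $T_r=0$ whenever $r+2\ge2d-1$. Now apply Theorem A. ∎

## 5. The projective examples

Fix $m\ge2$ and $\psi\in\mathbb C$ with $\psi^m\ne m^m$. Put
$$n=m+2,\qquad d=2m+2=2n-2,\qquad f(x)=x_1^m+\dots+x_m^m-\psi\,x_1\cdots x_m.$$
The equations $x_i\,\partial f/\partial x_i=0$, $1\le i\le m$, force $x=0$.

Let $Z=\{f=0\}\subset\mathbb P^{m-1}$. Let $\mathbb T\subset\mathbb P^{m-1}$ be the open torus, and put $\omega=\bigwedge_{i<m}\operatorname{dlog}(x_i/x_m)$.

**Theorem 5.1.** *There is a smooth projective variety $X$ of dimension $d$, with $b_1=0$, such that for every $\Bbbk\subset\mathbb R$ we have $\theta_k(X)=0$ for $k<m+2$, and the following are equivalent:*

1. *$\theta_{m+2}(X)=0$;*
2. *$X$ is mixed Hodge formal over $\Bbbk$;*
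3. *$\int_\gamma\omega\in(2\pi i)^{m-1}\Bbbk$ for all $\gamma\in H_{m-1}(\mathbb T,Z\cap\mathbb T;\mathbb Z)$.*

We first construct $X$ and an auxiliary variety $P$ with simple cohomology. We then show that the obstructions of $X$ are governed by the single extension $\pi^d(P)$, and we compute that extension.

### 5.1 Construction of $X$

Put $q(w)=w_1^2+\dots+w_4^2$ and $uv=(u_1v_1,\dots,u_mv_m)$. Define
$$\bar Y=\{(u,v,w)\in\mathbb C^{2m+4}:f(uv)=q(w)\},\qquad Y=\bar Y\setminus\{uv=0,\ w=0\}.$$
Then $Y$ is smooth and connected of dimension $2m+3$, and $\dim(\bar Y\setminus Y)=m$.

Let $G=\{\zeta\in\mu_m^m:\prod\zeta_i=1\}$. An element $(\tau_0,\dots,\tau_m,\zeta)$ of $\Gamma=\mathbb G_m^{m+1}\times G$ acts by
$$u_i\mapsto\tau_iu_i,\qquad v_i\mapsto\tau_0^2\tau_i^{-1}\zeta_iv_i,\qquad w\mapsto\tau_0^mw.$$
This action commutes with the involution $\iota:w_1\mapsto-w_1$.

Let $\Sigma$ consist of the characters $\tau_i^{\pm1}$, $0\le i\le m$, and all characters of $G\times\langle\iota\rangle$, including the trivial one. Fix $N_0>d+m+2$ and put $L=\bigoplus_{\chi\in\Sigma}\chi^{\oplus N_0}$. Let $L^\circ$ be the set of vectors with a non-zero component in each of the $|\Sigma|$ blocks.

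Let one more factor $\mathbb G_m$, with character $\lambda$, scale $L$. The group $\hat\Gamma=\Gamma\times\langle\iota\rangle\times\mathbb G_m$ acts freely on $L^\circ$. Let $Q$ be the GIT quotient of $\bar Y\times L$ by $\hat\Gamma$ for the character $\tau_0^3\lambda$. The invariant functions are constant, so $Q$ is projective.

*Semistable points lie in $Y\times L$.* Suppose a monomial of weight $(\tau_0^3\lambda)^l$, $l>0$, is non-zero somewhere on $(\bar Y\setminus Y)\times L$. It has degree $l$ on $L$, contains no $w_j$, and contains no product $u_iv_i$. Let $c$ be its degree in $v$. At least $c$ of its $L$-variables are needed to cancel the weights $\tau_i^{-1}$, $i\geq 1$. So $c\le l$, and its $\tau_0$-weight is at most $2c+(l-c)<3l$. This is a contradiction.

*Points of $Y\times L^\circ$ are stable.* At such a point choose a non-vanishing function $p$ among the $(u_iv_i)^m$ and $w_j^2$. Let $p'$ be a non-vanishing product of one coordinate from each block. Then $p^{3|\Sigma|}p'^{\,2m}$ has weight $(\tau_0^3\lambda)^{2m|\Sigma|}$. Its non-vanishing locus lies in $Y\times L^\circ$, where the action is free.

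So $Q^\circ=(Y\times L^\circ)/\hat\Gamma$ is a smooth open subset of $Q$. Its complement has codimension at least $N_0-(m+2)>d$.

Embed $Q$ by a multiple of its polarisation. A general linear section of dimension $d$ lies in $Q^\circ$ and is smooth. Let $X$ be its preimage in the étale double cover
$$\tilde Q^\circ=(Y\times L^\circ)/(\Gamma\times\mathbb G_m).$$
Then $X$ is smooth and projective, and $\iota$ acts on it.

We use the Lefschetz theorem of [GM, Part II, §1.2]. It says that if a smooth connected variety maps quasi-finitely to projective space, and the preimage of a general linear subspace has dimension $d$, then the pair is $d$-connected. This applies to $(\tilde Q^\circ,X)$.

Let $t$ be the ample class given by $\tau_0^3\lambda$, and put $H=H^*(X)$. Since $L\setminus L^\circ$ has codimension $N_0$, we obtain an $\iota$-equivariant map
$$H^*_\Gamma(Y)[t]\to H,\quad\text{bijective in degrees}<d\text{ and injective in degree }d.\tag{3}$$

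### 5.2 The variety $P$

For $N>d$ put
$$\tilde P=\{(u,v,w,z_1,\dots,z_m)\in Y\times(\mathbb C^N)^m:\ (u_i,z_i)\ne0\text{ for all }i\},$$
where $\Gamma$ acts on $z_i$ through $\tau_i$. The action is proper with finite stabilisers. The quotient $P=\tilde P/\Gamma$ is a variety: it is the quotient by $G$ of a locally closed subset of a weighted projective bundle over $(\mathbb P^N)^m$. The algebra $R=H^*(P)$ equals $H^*_\Gamma(Y)$ in degrees $\le2N$.

By construction $X$ carries a $\Gamma$-torsor with an equivariant map to $Y$. By Jouanolou's trick there is an affine-space bundle $X'\to X$ with $X'$ affine. Take $N$ so large that the line bundles associated with $\tau_1,\dots,\tau_m$ are each generated on $X'$ by $N$ sections. These sections define a morphism $X'\to P$.

We obtain a morphism $\mathcal A(P)\to\mathcal A(X)$ in the homotopy category. It induces an $\iota$-equivariant map $\rho:R\to H$ compatible with (3).

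Let $e_i\in R^2$ be the class of $\tau_i$. Let $S=\Bbbk[e_0,\dots,e_m]$ be the polynomial ring, with augmentation ideal $S_+$. Let $R^\pm$ be the eigenspaces of $\iota$.

**Lemma 5.2.** *The algebra $R$ is pure, and the following hold.*

1. *The map $S\to R^+$ is surjective, and is bijective in degrees $\le2n$.*
2. *$R^-=V\oplus\Bbbk\xi\oplus(\text{classes of even degree}>d)$, where $V$ lies in degree $n$ and $\xi$ has degree $d$. Moreover $S_+V=0$.*
3. *The subspace of $R^j$ killed by $S_+$ is zero for $2n<j\le2d$, and has dimension at most one for $j=2n$. The product on $V$, which takes values in this subspace, is non-degenerate.*

*Proof.* For $I\subset\{1,\dots,m\}$ put
$$C_I=\{(x,w)\ne0:\ f(x)=q(w),\ x_i=0\text{ for }i\in I\},\qquad B_I=C_I/(\mathbb G_m\times G),$$
where $\mathbb G_m$ is the factor $\tau_0$. Each $C_I$ is smooth. So $B_I$ is a projective rational homology manifold, of dimension $n-|I|$.

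The quotient $B_I/\iota$ is a weighted projective space modulo a finite diagonal group. Hence $H^*(B_I)^+=\Bbbk[e_0]/(e_0^{\,n-|I|+1})$. The anti-invariant part is as follows.

* If $I=\emptyset$, then $C_I$ is $(n-1)$-connected, by Milnor's theorem on links of isolated hypersurface singularities. With Poincaré duality, this shows that $V:=H^*(B_\emptyset)^-$ lies in degree $n$ and has non-degenerate product.
* If $0<|I|<m$, then $G$ surjects onto the product of the $\mu_m$ for $i\notin I$. The equation is linear in the invariants $x_i^m$. So $B_I$ is a weighted projective space, and $H^*(B_I)^-=0$.
* If $|I|=m$, then $B_I$ is a quadric surface. The anti-invariant part is spanned by its primitive class $\xi_0$, of degree $2$.

Stratify $\tilde P$ by the set $I=\{i:u_i=0\}$. The stratum of $I$ is
$$C_I\times\prod_{i\notin I}(\mathbb G_m\times\mathbb C^N)\times\prod_{i\in I}\big(\mathbb C\times(\mathbb C^N\setminus0)\big).$$
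It is smooth, and is cut out transversally by the $u_i$, $i\in I$. Its normal Euler class is $e_I=\prod_{i\in I}e_i$. Its equivariant cohomology is $H^*(B_I\times(\mathbb P^{N-1})^I)$, which is pure.

The connecting maps in the Gysin sequences therefore vanish, by weights. So $R$ is pure, and it has a filtration by ideals with graded pieces
$$e_I\cdot H^*(B_I)[e_i:i\in I]/(e_i^N:i\in I).$$

This gives (1) and the decomposition in (2). Here we embed $V$ by pullback along $P\to B_\emptyset$, and $\xi$ is the Gysin image of $\xi_0$. For degree reasons $e_iV\subset\Bbbk\xi$. On the closed stratum $V$ restricts to zero, while $\xi$ restricts to $e_1\cdots e_m\xi_0\ne0$. So $e_iV=0$.

For $i\in I$, multiplication by $e_i$ is injective on the piece of $I$ in degrees $<2N$. So in these degrees the elements killed by $S_+$ inject into $H^*(B_\emptyset)$. This gives (3). ∎

In particular $b_1(X)=0$. Since $R^{d+1}=0$, we have $R[t]^{d+1}=t\cdot R[t]^{d-1}$. Hard Lefschetz on $X$ then improves (3) to
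$$R[t]\to H\ \text{ is bijective in degrees}<d\text{ and injective in degrees }d,\ d+1.\tag{4}$$

### 5.3 Derivations

Let $E$ have basis $\epsilon_0,\dots,\epsilon_m$, of degree $1$ and lower degree $1$. Let $\mathcal K=S\otimes V\otimes\Lambda E$, with $\partial\epsilon_i=e_i$, be the Koszul resolution of the $S$-module $V$. Put
$$M_0=\operatorname{Sym}_S(\mathcal K)\otimes\Bbbk[\xi].$$
This is a free cdga on the $e_i$, on $\xi$, and on the spaces $V\otimes\Lambda^jE$, which have degree $n+j$ and lower degree $j$.

Splitting by word length in $\mathcal K$ and in $\xi$ gives
$$H^*(M_0)=S[\xi]\oplus V\oplus\mathcal N.\tag{5}$$
Here $\mathcal N$ comes from the summands $\operatorname{Sym}^j_S(\mathcal K)\,\xi^l$ with $j\ge1$ and $j+l\ge2$. These summands lie in degrees $\ge2n$. Their part of degree $2n+1$ is $V\cdot(V\otimes E)$, of lower degree $1$. Each $e_i$ acts null-homotopically on $\mathcal K$, hence on these summands. So $S_+\mathcal N=0$.

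By Lemma 5.2, the evident map $M_0\to R$ is an isomorphism on cohomology in degrees $\le d+1=2n-1$. So we obtain the minimal Tate model $M'$ of $R$ by adjoining generators of degree $\ge d+1$.

By (4), we obtain a Tate model $M$ of $H$ by adjoining to $M'[t]$ generators of degree $\ge d$, where those of degree $d$ have lower degree $0$. We make all these choices $\iota$-equivariantly.

In particular, $\pi^d(P)$ is an extension of $\pi^d_m=V\otimes\Lambda^mE$ by $\pi^d_0=\Bbbk\xi$. Let
$$\kappa:T_m(R)\to\operatorname{Hom}(\pi^d_m,\pi^d_0)$$
be the morphism of Hodge structures given by the action in §4.1. Define $K_r$ from $\rho:R\to H$ as in §3.2.

**Lemma 5.3.** *Let $(a,b)\in K_r$. If $r=m$, assume that $\kappa(a)=0$. Then $b=0$ if $r\ge2$, and $\iota b=-b$ if $r=1$.*

*Proof.* Represent $a$ by $D':M'\to R$ and $b$ by $D:M\to H$.

*Step 1. We may assume that $D'|_{M_0}=0$.*

Only the generators $V\otimes\Lambda^rE$ matter. There are none for $r>m+1$. For $r=m+1$ they map to $R^{d+1}=0$.

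For $r\le m$ they map into $S^{n+r}$, by Lemma 5.2 and the assumption on $\kappa$. The equation $D'\partial=0$ on $V\otimes\Lambda^{r+1}E$ lives in degree $n+r+2\le2n$, so it holds in $S$. Thus $D'$ defines a Koszul cocycle for $\operatorname{Ext}^r_S(V,S)$. This group vanishes for $r\ne m+1$. So we can subtract a coboundary.

*Step 2. We may also assume that $D'(z)=0$ whenever $z\in M'$ has lower degree $r$ and $\partial z\in M_0$ represents a class in $\mathcal N$ of odd degree $\le2d+1$.*

Every class $[y]\in\mathcal N$ of odd degree and lower degree $r-1$ has a primitive $z\in M'$, because $R^{\rm odd}=V$. Cocycles of $M'$ of positive lower degree are exact, and $D'|_{M_0}=0$. So $D'(z)$ depends only on $[y]$.

Since $e_i[y]=0$, we get $e_iD'(z)=D'(e_iz)=0$. By Lemma 5.2(3), $D'(z)=0$ unless $y$ has degree $2n+1$.

In that remaining case $r=2$. The assignment $y\mapsto D'(z)$ is a linear map from the cocycles in $V\cdot(V\otimes E)$ to the line $V\cdot V\subset R^{2n}$. The product on $V$ is non-degenerate. So this map is the restriction of a derivation $\sigma:M'\to R$ of degree $-1$ that sends $V\otimes E$ to $V$ and kills the other generators.

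Since $S_+V=0$, the derivation $\sigma\partial$ vanishes on $M_0$. Replace $D'$ by $D'-\sigma\partial$.

*Step 3. Conclusion.*

Since $(a,b)\in K_r$, the derivation $D|_{M'}-\rho D'$ is a coboundary. Extend its primitive to $M$ and subtract. We may then assume that $D|_{M'}=\rho D'$. So $D$ vanishes on $M_0[t]$.

We apply Lemma 4.1 to $M_0[t]\subset M$. For $z$ as in that lemma, $D(z)$ is a linear function of the class $[\partial z]$, which has degree $2d+1$ and lower degree $r-1$. By (5) this class lies in $V[t]\oplus\mathcal N[t]$. By Step 2 the function vanishes on $\mathcal N[t]$.

The summand $V[t]$ has lower degree $0$, so it does not occur if $r\ge2$. In that case $b=0$.

If $r=1$, note that $\iota$ preserves $\mathcal N[t]$, acts by $-1$ on $V[t]$, and acts trivially on $H^{2d}$. So Lemma 4.1 applies to $D+\iota D\iota$, and $b+\iota b=0$. ∎

**Proposition 5.4.** *We have $\theta_k(X)=0$ for $k<m+2$. Conditions (1) and (2) of Theorem 5.1 are each equivalent to the splitting of the mixed Hodge structure $\pi^d(P)$ over $\Bbbk$.*

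*Proof.* Let $\mathfrak h_r\subset T_r(H)$ be the image of $K_r$. By Lemma 5.3, $\mathfrak h_r=0$ for $r\ne1,m$, and $\iota=-1$ on $\mathfrak h_1$. By Proposition 3.1, choose periods $(a,b)\in K_{\mathbb C}$ of $P$ and $X$.

The class $\theta_3(X)=[b_1]$ lies in $J(\mathfrak h_1)\subset J(T_1(H))$, so it is anti-invariant under $\iota$. It is invariant by Theorem A. Hence it is zero, and $b_1=\alpha-\beta$ with $\alpha\in\mathfrak h_1$ and $\beta\in F^0\mathfrak h_{1,\mathbb C}$.

Lift these to $\tilde\alpha\in K_1$ and $\tilde\beta\in F^0K_{1,\mathbb C}$, and replace $e^{(a,b)}$ by $e^{\tilde\beta}e^{(a,b)}e^{-\tilde\alpha}$. Since $\exp K_{\mathbb C}$ is a group, we again have a pair of periods in $K_{\mathbb C}$, now with $b_1=0$. Therefore $b=b_m$.

It follows that $\theta_k(X)=0$ for $k<m+2$, and that $\theta_{m+2}(X)=[b_m]$. If this class is zero, the same modification in order $m$ gives $b=0$, so $X$ is formal. With Theorem A, this shows that (1) and (2) are equivalent.

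By §4.1, the extension class of $\pi^d(P)$ is $\pm[\kappa(a_m)]\in J(\operatorname{Hom}(\pi_m^d,\pi_0^d))$. Suppose it vanishes. By exactness of $J$, it vanishes already in $J(\kappa(K_m))$, where $\kappa$ is applied to the first component. By Lemma 5.3, the projection $K_m\to\mathfrak h_m$ factors through $\kappa(K_m)$. So $[b_m]=0$.

Conversely, suppose that $X$ is formal. Then $\pi^d(X)$ is split. By (4) and the Whitehead theorem for Sullivan models, $\pi^d(P)\to\pi^d(X)$ is injective. A substructure of a split mixed Hodge structure is split, by functoriality of Deligne's bigrading. ∎

### 5.4 The extension

The following proposition completes the proof of Theorem 5.1.

**Proposition 5.5.** *The mixed Hodge structure $\pi^d(P)$ splits over $\Bbbk$ if and only if condition (3) of Theorem 5.1 holds.*

*Proof.* *Step 1. $\pi^d(P)\cong H^d(Y)^G$.*

Rationally, $\tilde P/G\to P$ is a principal torus bundle with Chern classes $e_0,\dots,e_m$. So $\tilde P/G$ has minimal model $M'/(e_0,\dots,e_m)$. Hence $\pi^d(P)\to\pi^d(\tilde P/G)$ is an isomorphism, and $\tilde P/G$ has no reduced cohomology below degree $n$.

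Bar words of length at least two then have degree at least $2n-1>d$. So $\pi^d(\tilde P/G)=H^d(\tilde P/G)=H^d(Y)^G$, compatibly with both filtrations.

*Step 2. $H^d(Y)\cong H^{2m-1}(U)(-1)$, where $U=\{f(uv)\ne0\}\subset\mathbb C^{2m}$.*

The space $H^d(Y)$ is Poincaré dual to $H_c^{2m+4}(Y)=H_c^{2m+4}(\bar Y)$. Choose coordinates with $q=y_1y_1'+y_2y_2'$.

The closed subset $y_1=y_2=0$ of $\bar Y$ is $(\mathbb C^{2m}\setminus U)\times\mathbb C^2$. Its complement is an affine line bundle over $\mathbb C^{2m}\times(\mathbb C^2\setminus0)$. That complement has no compactly supported cohomology below degree $4m+3$, and $4m+3>2m+5$. Therefore
$$H_c^{2m+4}(\bar Y)\cong H_c^{2m}(\mathbb C^{2m}\setminus U)(-2)\cong H_c^{2m+1}(U)(-2).$$
Now apply Poincaré duality on $U$. All these maps are $G$-equivariant.

*Step 3. Put $\mathcal E=H^{m-1}(\mathbb T,Z\cap\mathbb T)^G$. Then $\mathcal E^\vee(-2m)$ is a direct summand of $\pi^d(P)$.*

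The map $\mathbb C^2\to\mathbb C$, $(u,v)\mapsto uv$, retracts fibrewise onto $|u|=|v|$. So the derived direct image of the constant sheaf is
$$\Bbbk\oplus j_!\Bbbk(-1)[-1],\qquad j:\mathbb C^*\hookrightarrow\mathbb C.$$
The two summands are the eigenspaces of the involution $u\leftrightarrow v$. So the decomposition holds for mixed Hodge modules [Sa].

Take the $m$-fold exterior product and restrict it to $U_0=\{f\ne0\}\subset\mathbb C^m$. With $\Delta=\{x_1\cdots x_m=0\}$, we find that $H^{m-1}(U_0,\Delta\cap U_0)(-m)$ is a direct summand of $H^{2m-1}(U)$. This is $G$-equivariant, because $G$ commutes with the involutions up to the action of a connected torus.

The $\mathbb G_m$-bundle $U_0\to\mathbb P^{m-1}\setminus Z$ has the finite étale multisection $\{f=1\}$. So $H^{m-1}(\mathbb P^{m-1}\setminus Z,\Delta\setminus Z)$ is a direct summand of $H^{m-1}(U_0,\Delta\cap U_0)$.

Since $Z\cup\Delta$ has normal crossings, duality identifies this summand with $H^{m-1}(\mathbb T,Z\cap\mathbb T)^\vee(1-m)$. The twists add up to $-1-m+(1-m)=-2m$.

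*Step 4. The splitting criterion.*

The variety $Z\cap\mathbb T$ is affine of dimension $m-2$. So there is an exact sequence
$$0\to\mathcal E_0\to\mathcal E\to H^{m-1}(\mathbb T)=\Bbbk(1-m)\to0,$$
where $\mathcal E_0$ is a quotient of $H^{m-2}(Z\cap\mathbb T)^G$.

The Tate term accounts for the one-dimensional part of weight $d$ in $\pi^d(P)$. Since $\pi^d(P)$ has only two weights, $\mathcal E_0$ and the summand complementary to $\mathcal E^\vee(-2m)$ are pure. Hence $\pi^d(P)$ splits if and only if this sequence does.

We have $F^{m-1}\mathcal E_{0,\mathbb C}=0$. So $F^{m-1}\mathcal E_{\mathbb C}$ is the line spanned by the logarithmic form $\omega$, which vanishes on $Z\cap\mathbb T$ for dimension reasons. The sequence splits if and only if this line is defined over $\Bbbk$. The integral of $\omega$ over the compact torus is $(2\pi i)^{m-1}$, so this is condition (3). ∎

### 5.5 Proof of Theorem C(2) and C(3)

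For (2), take $m=k-2$, so that $d=2k-2$. The set $Z\cap\mathbb T$ is the fibre over $\psi$ of the function $\phi=\sum x_i^m/\prod x_i$ on $\mathbb T$.

The point $(1:\dots:1)$ is a critical point of $\phi$ with value $m$. It is non-degenerate, because the Hessian in logarithmic coordinates is positive definite. By the holomorphic Morse lemma there are local coordinates $s_1,\dots,s_{m-1}$ with $\phi=m+\sum s_j^2$.

For small $\varepsilon\in\mathbb C^*$ put $\psi=m+\varepsilon^2$. Let $\gamma$ be $\varepsilon$ times the real unit ball in these coordinates. Its boundary lies in $Z$, and
$$\int_\gamma\omega=c\,\varepsilon^{m-1}(1+O(\varepsilon)),\qquad c\ne0.$$
For a suitable argument of $\varepsilon$ and small $|\varepsilon|$, this number is not in $(2\pi i)^{m-1}\mathbb R$. Theorem 5.1 then gives $\theta_3=\dots=\theta_{k-1}=0$ and $\theta_k\ne0$ over every $\Bbbk\subset\mathbb R$.

For (3), take $m=2$ and $\psi=6/5$, so that $d=6$. Then $\mathbb T=\mathbb C^*$, and $Z$ consists of the two points $(3\pm4i)/5=e^{\pm i\vartheta}$. The periods of $\omega$ are generated by $2\pi i$ and $2i\vartheta$.

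These periods lie in $2\pi i\,\mathbb R$. They do not all lie in $2\pi i\,\mathbb Q$, because $(3+4i)/5$ is not an algebraic integer and hence not a root of unity. By Theorem 5.1, $X$ is mixed Hodge formal over $\mathbb R$ but not over $\mathbb Q$. ∎
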